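\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Non-inner automorphisms]{Non-inner automorphisms of order $p$ \\ in nilpotent $p$-groups: number and existence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Finite $p$-groups, nilpotent $p$-groups, non-inner automorphisms, derivations}

\begin{abstract}
Let $G$ be a non-abelian group of order $p^n$, minimally generated by $d$ elements. For odd $p$, we show that $\Out(G)$ has a subgroup of order at least $p^{d-1}/n$ whose non-trivial elements all lift to automorphisms of order $p$. The bound improves to $p^{d-1}$ when the class of $G$ is less than $p$, and weaker exponential bounds hold for $p=2$. We also prove that every infinite non-abelian nilpotent $p$-group has a non-inner automorphism of order $p$.
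\end{abstract}

\maketitle

\section{Introduction}

This paper strengthens, in two directions, the following statement, proposed by Berkovich in 1973 \cite[Problem 4.13]{kourovka} and recently proved by K{\i}zmaz \cite{kizmaz}.

\medskip
\noindent{\bf Conjecture.} A non-abelian finite $p$-group always has a non-inner automorphism of order $p$.
\medskip

Its origin is the theorem of Gasch\"utz \cite{gaschutz} that $p$ divides $|\Out(G)|$ for every such group $G$. It was first established for groups of class $2$ by Liebeck \cite{liebeck} and Abdollahi \cite{abd07}, for regular groups by Schmid \cite{schmid}, and for groups with $C_G(Z(\Phi(G)))\neq\Phi(G)$ by Deaconescu and Silberberg \cite{ds}. Groups with powerful central quotient \cite{abd10}, of class $3$ \cite{agw} and of coclass $2$ \cite{aggrw} followed. Ruscitti, Legarreta and Yadav \cite{rly} settled coclass $3$ for $p\ne3$, and Komma \cite{komma} coclass $4$ and $5$ for $p\ge5$. The proof of K{\i}zmaz, from November 2026, covers all finite $p$-groups.

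One may now ask how many elements of $\Out(G)$ lift to automorphisms of order $p$. Counts are known in special situations, for instance for groups of maximal class \cite{shabani} and for groups of odd order with a saturated maximal normal elementary abelian subgroup in the sense of \cite{kizmaz}. Mak \cite{mak} has shown that the elementary abelian rank of $\Aut(G)$ is at least that of $G$, but this count includes inner automorphisms.

One may also ask whether finiteness is needed. Zalesski\u{\i} \cite{zal} proved that infinite nilpotent $p$-groups have outer automorphisms, and Buckley and Wiegold \cite{bw} studied their number. Menegazzo and Stonehewer \cite{ms} extended the theorem of Gasch\"utz to non-abelian nilpotent $p$-groups, obtaining an element of order $p$ in $\Out(G)$.

Our result addresses both questions. For $X\le\Aut(G)$, let $\overline X$ be the image of $X$ in $\Out(G)$.

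\medskip
\noindent{\bf Main Theorem.} {\it Let $G$ be a non-abelian nilpotent $p$-group of class $c$, and let $d$ be the dimension of $G/G'G^p$ over $\F$. If $G$ has finite order $p^n$, put $m=\min\{n,d^c\}$ when $d\ge4c$, and $m=n$ otherwise.
\begin{enumerate}
\item Let $G$ be finite and $p$ odd. Then there is a subgroup $X\le\Aut(G)$ of exponent dividing $p$, fixing $\Phi(G)$ elementwise, such that
$$|\overline X|\ge p^{d-1}/m,\qquad\text{and}\qquad |\overline X|\ge p^{d-1}\ \text{ if } c<p.$$
This also holds for $p=2$ if $Z(G)$ is non-cyclic or $C_G(\Phi(G))\le\Phi(G)$.
\item Let $G$ be finite and $p$ arbitrary. Then $\Aut(G)$ has an elementary abelian $p$-subgroup which fixes $\Phi(G)$ elementwise, meets $\Inn(G)$ trivially, and has rank at least
$$\max\Big\{\tfrac13\,(d-2-2\log_pm),\ \ d-11\sqrt d\,\log_2m\Big\}.$$
\item Let $G$ be infinite. Then $G$ has a non-inner automorphism of order $p$. If $d$ is infinite, then $\Aut(G)$ has an elementary abelian $p$-subgroup of cardinality $2^d$ which meets $\Inn(G)$ trivially.
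\end{enumerate}}
\medskip

Together with \cite{kizmaz}, part (3) shows that \emph{every non-abelian nilpotent $p$-group has a non-inner automorphism of order $p$}. Nilpotency cannot be weakened to hypercentrality. The bound $p^{d-1}$ is attained for $d=2$, and is within a factor $p$ of the truth for unitriangular groups; see Remark \ref{sharp}.

We have not proved the bound of (1) for all $2$-groups, and we do not claim that the factor $m$ is optimal. When $c\ge p$ and $m\ge p^{d-2}$, our count does not improve on \cite{kizmaz}.

The main idea is to lift a presentation of a $G/\Phi(G)$-module to a regular local ring. Few relations force the lifted module to have large Krull dimension, and the Frobenius map then forces the original module to be exponentially large. Section 2 collects known facts, Section 3 contains the estimates for modules, and Section 4 turns them into automorphisms.

Throughout, $G$, $c$, $d$, $n$ and $m$ are as in the Main Theorem. We write $Z=Z(G)$, $\Phi=G'G^p$ and $C=C_G(\Phi)$; for finite $G$, the subgroup $\Phi$ is the Frattini subgroup. Groups act on the right, $[g,a]=g^{-1}g^a$, and $V^\Gamma$ is the space of fixed points of a $\Gamma$-module $V$. For finite $G$ we put $\mu=1$ if $c<p$, and $\mu=m$ otherwise.

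\section{Preliminaries and known results}

A derivation from $\Gamma$ to a $\Gamma$-group $V$ is a map with $\delta(gh)=\delta(g)^h\delta(h)$. The set of derivations is denoted by $\Der(\Gamma,V)$. If $V$ is normal in $G$, then $g\mapsto g\delta(g)$ is an endomorphism for each $\delta\in\Der(G,V)$. The following consequence is standard.

\begin{lem}\label{der}
Let $V\le N$ be normal subgroups of $G$, with $V$ elementary abelian and central in $N$. Then $\Der(G/N,V)$ is identified with the elementary abelian group of automorphisms acting trivially on $N$ and on $G/V$. Its inner elements are induced by
$$A(N,V)=\{a\in C_G(N):[G,a]\le V\},$$
and they form a group isomorphic to $A(N,V)/Z$. In particular, $A(N,V)/Z$ is elementary abelian.
\end{lem}

If $X\le\Aut(G)$ is elementary abelian, then a complement to $X\cap\Inn(G)$ in $X$ is isomorphic to $\overline X$. So in parts (2) and (3) it is enough to estimate $|\overline X|$.

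For a finite $p$-group $\Gamma$ and a finite $\F\Gamma$-module $V$, put $h^i=\dim H^i(\Gamma,V)$ and
$$\chi(\Gamma,V)=h^1-h^0=\dim\Der(\Gamma,V)-\dim V,\qquad \chi^+=\max\{\chi,0\}.$$
The algebra $\F\Gamma$ is local and self-injective, so the minimal injective resolution of $V$ begins
\begin{equation}\label{res}
0\to V\to I_0\to I_1,\qquad I_i\text{ free of rank }h^i.
\end{equation}
The next facts can be found in \cite[Section 2]{kizmaz}.

\begin{lem}\label{schreier}
If $H^1(\Gamma,V)=0$, then $V$ is free. If $\Gamma$ does not act faithfully on $V$, then $\chi(\Gamma,V)\ge0$.
\end{lem}
\begin{proof}
The first claim follows from \eqref{res}. If a subgroup $U$ of order $p$ acts trivially, then
$$0=\chi(U,V)=\dim(I_0/V)^U-\dim I_0^U\le\dim I_1^U-\dim I_0^U=|\Gamma:U|\,\chi(\Gamma,V).\qedhere$$
\end{proof}

From commutative algebra we need the bound of Macaulay, Eagon and Northcott \cite{en}.

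\begin{thm}\label{height}
Let $1\le r\le h$. A prime ideal minimal over the ideal of $r\times r$ minors of an $r\times h$ matrix over a commutative Noetherian ring has height at most $h-r+1$.
\end{thm}

Our last lemma is a familiar property of basic subgroups; compare \cite{bw}.

\begin{lem}\label{basic}
We have $d\ge2$. If $d$ is finite, then $G'$ and $G/Z$ are finite. If $d$ is infinite, then $|G'|\le d$.
\end{lem}
\begin{proof}
Let $H$ be generated by $d$ elements forming a basis modulo $\Phi$. Then $G=HG'G^{p^k}$ for all $k$. As $G/G'$ is a $p$-group, its $i$-th tensor power is therefore generated by tensors of elements of $H$ when $i\ge2$. Thus $\gamma_i(G)=\gamma_i(H)\gamma_{i+1}(G)$ for $i\ge2$, and $G'=H'$. This gives the first and last claims.

If $d$ is finite, then $H$ and $G'$ are finite. So $C_G(G')$ has finite index, and the $|G'|$-th powers of its elements are central. Hence $G/Z$ has finite exponent, and $G=HZ$.
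\end{proof}

\section{Tools for counting derivations}

In the first two lemmas, $W$ is elementary abelian of order $p^e$, and $V$ is a non-zero finite $\F W$-module with $r=\dim V^W$ and $h=\dim H^1(W,V)$. Write
$$R=\F W=\F[x_1,\dots,x_e]/(x_1^p,\dots,x_e^p),$$
let $J$ be the radical of $R$, and let $M$ be the dual of $V$. Dualizing \eqref{res} gives a presentation
\begin{equation}\label{pres}
R^h\to R^r\to M\to0
\end{equation}
whose matrix has entries in $J$. Note that $J^k$ annihilates $M$ if and only if it annihilates $V$.

The following estimate is the key one. Its use of the Frobenius map follows Kunz \cite{kunz}.

\begin{lem}\label{key}
We have $p^{\chi^+(W,V)}\ge p^{e-1}/\dim V$. If $VJ^{p-1}=0$, then $\chi^+(W,V)\ge e-1$.
\end{lem}
\begin{proof}
Let $S$ be the localization of $\F[x_1,\dots,x_e]$ at the origin, with maximal ideal $\mathfrak m$, and let $I=(x_1^p,\dots,x_e^p)S$. Lift the matrix of \eqref{pres} to $S$, and call its cokernel $N$. Then $N/IN\cong M$.

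Let $\mathfrak p$ be a minimal prime of the support of $N$, and put $f=\dim S/\mathfrak p$. If $\mathfrak p=0$, then $f=e$. Otherwise $h\ge r$ and $\mathfrak p$ is minimal over the ideal of $r\times r$ minors, so $e-f\le h-r+1$ by Theorem \ref{height}. In both cases
$$f\ge e-1-\chi^+(W,V).$$

The $p$-th powers in $S$ form a local subring $S^p$ with residue field $\F$. The ring $S$ is finite over $S^p$, and the maximal ideal of $S^p$ generates $I$. By Nakayama's lemma, $N$ is generated over $S^p$ by $\dim M$ elements. Let $K$ be the field of fractions of $S/\mathfrak p$. Since $1/s=s^{p-1}/s^p$, the same elements span $N\otimes_SK$ over $K^p$. This is a non-zero $K$-space, and $[K:K^p]=p^f$ because $K$ is finitely generated of transcendence degree $f$ over $\F$. Hence $\dim V=\dim M\ge p^f$, which proves the first claim.

If $VJ^{p-1}=0$, then $\mathfrak m^{p-1}N\subseteq IN\subseteq\mathfrak m^pN$. So $\mathfrak m^{p-1}N=0$ by Nakayama's lemma, and $f=0$.
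\end{proof}

Next come two counts of Golod--Shafarevich type.

\begin{lem}\label{gs}
(i) If $VJ^k=0$ and $e\ge4k$, then $\chi(W,V)\ge r$.

(ii) Let $r=1$ and $t=\dim(V/V^W)^W$. If $\ell\ge2$ is an integer with $2^\ell\ge2\dim V$, then $t\le\ell(1+\sqrt{2h})$.
\end{lem}
\begin{proof}
Put $b_i=\dim J^i/J^{i+1}$. A monomial of degree $i$ omits at least $e-i$ variables, and one of degree $i+1$ has at most $i+1$ divisors of degree $i$. Therefore
\begin{equation}\label{growth}
(i+1)b_{i+1}\ge(e-i)b_i.
\end{equation}

(i) The image of $R^h$ in $(R/J^{k+1})^r$ is a quotient of $(R/J^k)^h$ and contains $(J^k/J^{k+1})^r$. So $h(b_0+\dots+b_{k-1})\ge rb_k$. By \eqref{growth}, $b_{i+1}\ge3b_i$ for $i<k$, and hence $h\ge2r$.

(ii) We may assume $t>\ell$. Here $M=R/\mathfrak a$ and $\dim JM/J^2M=t$. Choose $h$ generators of $\mathfrak a$ so that $e-t$ of them are independent modulo $J^2$ and the others lie in $J^2$. Every element of $J$ has zero $p$-th power, so the former can be taken as variables and eliminated. Thus we may suppose that $e=t$ and that $\mathfrak a$ is generated by at most $h$ elements of $J^2$.

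Put $a_i=b_0+\dots+b_i$. Working modulo $J^{\ell+1}$ gives $a_\ell\le\dim M+ha_{\ell-2}$. As $a_\ell\ge2^\ell\ge2\dim M$, we get $a_\ell\le2ha_{\ell-2}$. By \eqref{growth}, $a_\ell\ge((t-\ell)/\ell)^2a_{\ell-2}$, and the claim follows.
\end{proof}

\begin{cor}\label{use}
Let $G$ be finite, let $\Phi\le N\le G$ with $|G:N|=p^e$, and let $V\ne0$ be an $\F[G/N]$-module with $\dim V\le n$ and $[V,{}_cG]=0$. If $\dim V^G<d$, then $\dim V\le m$ and
$$p^{\chi^+(G/N,V)}\ge p^{e-1}/\mu.$$
If $N=\Phi$, the displayed inequality holds with no condition on $V^G$.
\end{cor}
\begin{proof}
If $r=\dim V^G<d$, then \eqref{pres} gives $\dim V\le r(1+d+\dots+d^{c-1})<d^c$. So $\dim V\le m$ whenever $r<d$ or $d<4c$, and Lemma \ref{key} applies. In the remaining case $N=\Phi$ and $r\ge d\ge4c$, and Lemma \ref{gs}(i) gives $\chi\ge d$.
\end{proof}

For groups of infinite rank we use the following substitute.

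\begin{lem}\label{infinite}
Let $W$ be elementary abelian of infinite rank $\kappa$, and let $V\ne0$ be an $\F W$-module with $[V,{}_kW]=0$ for some integer $k$. Then $|H^1(W,V)|\ge2^\kappa$.
\end{lem}
\begin{proof}
Let $I$ be the module of all functions $W\to V^W$, with $W$ acting by translation. Given a linear retraction $\pi:V\to V^W$, send $v\in V$ to the function $w\mapsto\pi(v^w)$. This embeds $V$ in $I$, because each non-zero submodule of $V$ meets $V^W$. As $I^W=V^W$, the space $(I/V)^W$ embeds in $H^1(W,V)$.

Suppose that $|(I/V)^W|<2^\kappa$. Fix $0\ne z\in V^W$, and let $W^*=\Hom(W,\F)$, a space of cardinality $2^\kappa$. We construct independent $\lambda_1,\lambda_2,\ldots\in W^*$ such that $\lambda_Sz\in V$ for all finite sets $S$ of indices, where $\lambda_S=\prod_{i\in S}\lambda_i$ is the pointwise product.

Assume that $\lambda_1,\dots,\lambda_j$ are given, with $j\ge0$. Start with $\Lambda=W^*$, and run through the subsets $S$ of $\{1,\dots,j\}$ in order of size. On reaching $S$, we have a subspace $\Lambda$ of cardinality $2^\kappa$ such that $\lambda\lambda_Tz\in V$ for all $\lambda\in\Lambda$ and all earlier $T$. A translate of $\lambda\lambda_S$ differs from $\lambda\lambda_S$ by a linear combination of the $\lambda_T$ with $T\subseteq S$ and the $\lambda\lambda_T$ with $T\subsetneq S$. So $\lambda\mapsto\lambda\lambda_Sz+V$ is a linear map $\Lambda\to(I/V)^W$. Its kernel still has cardinality $2^\kappa$, and we take it as the new $\Lambda$. After the last subset, choose $\lambda_{j+1}\in\Lambda$ outside the span of $\lambda_1,\dots,\lambda_j$.

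Now take $w_1,\dots,w_k\in W$ dual to $\lambda_1,\dots,\lambda_k$. The operator $\prod_i(w_i-1)$ sends $\lambda_1\cdots\lambda_kz\in V$ to $z\ne0$, a contradiction.
\end{proof}

\section{Proof of the Main Theorem}

We begin with a standard reduction by central automorphisms.

\begin{rmk}\label{central}
Suppose that $z\in Z\setminus G'$ has order $p$. The group $\Hom(G/\Phi\gen z,\gen z)$ of Lemma \ref{der} acts faithfully on $G/G'$, so it meets $\Inn(G)$ trivially. Its cardinality is at least $p^{d-1}$ for finite $d$, and is $2^d$ for infinite $d$. All parts of the Main Theorem then hold. We therefore assume from now on that $\Omega_1(Z)\le G'$.
\end{rmk}

Put $W=G/\Phi$, $V=\Omega_1(Z(\Phi))$, $A=A(\Phi,V)$ and $B=A\cap\Phi$. Then $B\le Z(A)$, $\Omega_1(B)=V$, $B^p\le Z$ and $V^W=\Omega_1(Z)$. The use of $Z(\Phi)$ as a $W$-module in this problem goes back to \cite{schmid,ds}. We treat finite groups first.

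\begin{thm}\label{easy}
Let $G$ be finite, and assume that $Z$ is non-cyclic or $C\le\Phi$. Then $X=\Der(W,V)$ satisfies $|\overline X|\ge p^{d-1}/\mu$.
\end{thm}
\begin{proof}
Let $r=\dim V^W$, and let $Y=A\Phi/\Phi$ have order $p^k$. By assumption, $r\ge2$ or $k=0$. As $Y$ is a direct factor of $W$ acting trivially on $V$,
$$X\cong\Der(W/Y,V)\oplus\Hom(Y,V^W).$$
The inner part of $X$ has order $|A:Z|\le p^k|B:B\cap Z|$. The group $B/(B\cap Z)$ embeds in $\Der(W/Y,V)$, and its order is at most $|B:B^p|=|V|$. Hence
$$\log_p|\overline X|\ge\chi^+(W/Y,V)+k(r-1).$$
If $k\ge1$ and $r\ge d$, the last term is at least $d-1$. Otherwise Corollary \ref{use} applies with $e=d-k$, and the result follows from $k(r-1)\ge k$.
\end{proof}

For these groups, Theorem \ref{easy} gives (1) and also (2). We give a name to the situation that remains.

\begin{dfn}
The group $G$ satisfies Hypothesis A if it is finite and $Z$ is cyclic. We then write $\gen z=\Omega_1(Z)$ and $D=A(\Phi,\gen z)=\{a\in G:[G,a]\le\gen z\}$.
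\end{dfn}

Assume Hypothesis A with $p$ odd. Since $[C,G]\le Z(\Phi)\le Z(C)$, the group $C$ has class at most $2$. So $P=\Omega_1(C)$ has exponent $p$. We have $[P,G]\le P\cap\Phi=V$, whence $P\le A$ and $P'\le V\cap Z=\gen z$. Put $T=P\cap D$. The $p$-th power map is a homomorphism $A\to Z$ with kernel $P$, so
\begin{equation}\label{inner}
|A:Z|\le|P|,\qquad|D:Z|\le|T|.
\end{equation}

For a normal subgroup $K$ of $G$ contained in $P$, let $X(K)$ be the group of automorphisms acting trivially on $G/K$, on $K/(K\cap\Phi)$ and on $\Phi$. If $\alpha\in X(K)$ and $g\in G$, then $\alpha(g)=ga$ and $\alpha(a)=aw$ with $a\in K$ and $w\in V$. Thus $\alpha^p(g)=ga^pw^{\binom p2}=g$, and $X(K)$ has exponent dividing $p$.

With Baer's addition $a+b=ab[b,a]^{1/2}$ (see \cite{baer}), the set $P$ becomes an $\F W$-module $P^+$ under conjugation. In this module $a^g-a=[a,g]$. Hence $[P^+,{}_cG]=0$, and the fixed points form $\gen z$.

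\begin{lem}\label{exp}
Assume Hypothesis A, with $p$ odd and $T\le\Phi$. Then $|\overline{X(P)}|\ge p^{\chi^+(W,P^+)}$.
\end{lem}
\begin{proof}
Regard $\gamma\in\Der(W,P^+)$ as a function on $G$. For $a\in P$ and $h\in G$, the equality $\gamma(ah)=\gamma(ha)$ gives
\begin{equation}\label{sym}
[\gamma(a),h]=[\gamma(h),a]\in\gen z.
\end{equation}
Hence $\gamma(a)\in T\le V$, and $\gamma$ restricts to a homomorphism $P\to V$ which is trivial on $V$. Also $g\mapsto\gamma(g)V$ is a homomorphism $G\to P/V$. It follows that $v(g)=\gamma(\gamma(g))$ defines a homomorphism $G\to V$. By \eqref{sym}, $v(g)^h=v(g)[\gamma(h),\gamma(g)]$. Setting $\delta(g)=\gamma(g)v(g)^{1/2}$, we find
$$\delta(gh)=\gamma(g)^h\gamma(h)\,[\gamma(h),\gamma(g)]^{1/2}\,v(g)^{1/2}v(h)^{1/2}=\delta(g)^h\delta(h).$$
So $g\mapsto g\delta(g)$ is an endomorphism. It acts trivially on $G/P$, $P/V$ and $\Phi$, and therefore it is an automorphism lying in $X(P)$.

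Since $v(g)=\delta(\delta(g))$, the map $\gamma$ can be recovered from $\delta$. Thus $|X(P)|\ge|\Der(W,P^+)|$. An inner element of $X(P)$ is induced by some $a\in C$ with $[G,a]\le P\cap\Phi=V$, that is, by an element of $A$. By \eqref{inner} there are at most $|P|$ such automorphisms.
\end{proof}

The next theorem finishes the proof of (1).

\begin{thm}\label{odd}
Assume Hypothesis A with $p$ odd. Then some $X\le\Aut(G)$ of exponent dividing $p$ fixes $\Phi$ elementwise and satisfies $|\overline X|\ge p^{d-1}/\mu$.
\end{thm}
\begin{proof}
By Lemma \ref{exp} and Corollary \ref{use}, we may assume $T\not\le\Phi$. Let $U=T\cap\Phi\le Z(T)$, and let $K$ be a maximal abelian subgroup of $T$. Then $K$ is normal in $G$. Write
$$|T|=p^{s+1},\qquad|U|=p^{b+1},\qquad|K:U|=p^i,$$
so that $i\ge1$. Commutation is an alternating form on $T/\gen z$, which gives $|T:K|=|K:Z(T)|$. Hence $s\le b+2i$, with equality exactly when $Z(T)=U$.

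For $u\in K$, define $\lambda_u\in\Hom(G,\F)$ by $[g,u]=z^{\lambda_u(g)}$. The linear map $u\mapsto\lambda_u$ has kernel $\gen z$. Since $u^h=uz^{-\lambda_u(h)}$, the formula
$$\tau_u(g)=g\,u^{\lambda_u(g)}z^{-\lambda_u(g)^2/2}$$
defines an element of $\Der(G/\Phi K,K)\le X(K)$.

Let $\tilde u$ denote the image of $u$ in $W$. The map sending $\alpha\in X(K)$ to the endomorphism $\alpha-1$ of $W$ is a homomorphism. Its image contains every $\lambda_u\otimes\tilde u$, and hence every $\lambda_u\otimes\tilde v+\lambda_v\otimes\tilde u$ with $u,v\in K$. Letting $u,v$ run over a basis of $K/\gen z$ that extends one of $U/\gen z$, we see that the image has dimension at least $f=\binom{i+1}2+ib$. The kernel contains all inner elements of $X(K)$. It also contains $\Hom(W,\gen z)$, whose inner part has order $|D:Z|$. Therefore, by \eqref{inner},
\begin{equation}\label{count}
|\overline{X(K)}|\ge p^{d+f}/|D:Z|\ge p^{d-1+f-s}.
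\end{equation}
We are done unless $f<s$. Since $f-(b+2i)=i(i-3)/2+(i-1)b\ge-1$, we may assume that $f=s-1$, that $Z(T)=U$, and that $i=1$ or $b=0$.

Now $T=UQ$, where $Q$ is extraspecial of order $p^{2i+1}$ and $U\cap Q=\gen z$. The group $G$ induces central automorphisms on $Q$, and these are inner. So $G=QG_0$ with $G_0=C_G(Q)$, and $Z(G_0)=Z$. If $G_0$ is abelian, then $|D:Z|\le|G:Z|=p^{2i}\le p^s$, and the first inequality of \eqref{count} suffices.

Let $G_0$ be non-abelian. Then $z\in G_0'$, so $\Phi(G_0)=\Phi$. As $p$ is odd, $G_0$ has a normal subgroup isomorphic to $C_p\times C_p$. This subgroup lies in $T\cap G_0=U$, so $b\ge1$ and consequently $i=1$. The equality $T\cap G_0=U$ also shows that Lemma \ref{exp} applies to $G_0$. Its module $(P\cap G_0)^+$ is a module for $G_0/\Phi\cong G/Q\Phi$, a group of order $p^{d-2}$. By Corollary \ref{use}, we obtain $X_1\le\Aut(G_0)$ of exponent dividing $p$, fixing $\Phi$, whose image in $\Out(G_0)$ has order at least $p^{d-3}/\mu$. Extend $X_1$ to $G$ by the identity on $Q$. Inner automorphisms of $G$ restrict to inner automorphisms of $G_0$, so $|\overline{X_1}|\ge p^{d-3}/\mu$.

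Write $K=U\gen x$ with $x\in Q$, and choose $y\in Q$ with $\lambda_x(y)=1$. The group $X_1$ fixes $K$ elementwise, so it commutes with the elementary abelian group $X_2=\gen{\tau_u:u\in K}$. Thus $X=X_1X_2$ has exponent $p$. For $u\in U$ we have $\tau_{xu}(y)\in yxu\gen z$. Hence the orbit of the coset $y\gen z$ under $X_2$ has length $|K:\gen z|\ge p^2$. Both $X_1$ and $\Inn(G)$ fix this coset, and therefore $|\overline X|\ge p^2|\overline{X_1}|\ge p^{d-1}/\mu$.
\end{proof}

The following argument, which includes $p=2$, finishes the proof of (2).

\begin{thm}\label{allp}
Assume Hypothesis A. Let $p^\rho$ be the largest value of $|\overline X|$ over the elementary abelian $p$-subgroups $X\le\Aut(G)$ fixing $\Phi$ elementwise. Then
$$3\rho\ge d-2-2\log_pm\qquad\text{and}\qquad\rho\ge d-11\sqrt d\,\log_2m.$$
\end{thm}
\begin{proof}
Let $L$ be a maximal abelian subgroup of $D$, and let $K$ be a maximal abelian subgroup of $C$ containing $L$. Then $K$ contains $Z(\Phi)$, so it is normal in $G$. Put $N=\Phi K$, $|N:\Phi|=p^j$ and $E=\Omega_1(K)$. Since $C_G(N)=K$, the group $A(N,E)$ is abelian, and so $|A(N,E):Z|\le|E|$. Using $\Der(G/N,E)$ and Corollary \ref{use}, we get
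\begin{equation}\label{first}
\rho\ge\chi^+(G/N,E)\ge d-j-1-\log_pm.
\end{equation}

The elements of $\Hom(W,\gen z)$ have $p^j$ different restrictions to $K$. The inner ones are induced by elements of $C$, so they have at most $|C:K|\le p^{d-j}$ restrictions. Hence $\rho\ge2j-d$. Adding twice \eqref{first} gives the first bound.

For the second, assume $\rho<d$. Then $\dim H^1(G/N,E)\le d$ by \eqref{first}. Put $t=\dim(E/\gen z)^G$ and $\ell=\lceil\log_2(2m)\rceil$. As $\dim E\le m$, Lemma \ref{gs}(ii) gives $t\le\ell(1+\sqrt{2d})$. Now $|L:Z|\le|\Omega_1(L)|\le p^{t+1}$, and $D/L$ embeds in $\Hom(L/Z,\gen z)$. So the inner part of $\Hom(W,\gen z)$ has order $|D:Z|\le p^{2t+2}$, and
$$\rho\ge d-2-2\ell(1+\sqrt{2d})\ge d-11\sqrt d\,\log_2m,$$
where the last step uses $d\ge2$ and $m\ge3$.
\end{proof}

We turn to part (3), starting with infinite $d$.

\begin{thm}
If $d$ is infinite, then $X=\Der(W,V)$ satisfies $|\overline X|\ge2^d$.
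\end{thm}
\begin{proof}
By Lemma \ref{basic} and Remark \ref{central}, $|\Omega_1(Z)|\le d$, and so $|Z|\le d$. The $p$-th power map embeds $B/V$ in $Z$, and $|A:B|\le|W|=d$. Hence $|A:V|\le d$. Since $V$ induces the principal derivations, $\overline X$ is the quotient of $H^1(W,V)$ by a subgroup of cardinality at most $d$. Now apply Lemma \ref{infinite}.
\end{proof}

In the last case we follow the strategy of \cite{kizmaz}, working with a maximal normal elementary abelian subgroup and lifting a transvection. A quasicyclic subgroup of the centre makes the basic count strict, which removes the hardest case of the finite problem.

\begin{thm}
If $G$ is infinite and $d$ is finite, then $G$ has a non-inner automorphism of order $p$.
\end{thm}
\begin{proof}
Suppose not. By Lemma \ref{basic} and Remark \ref{central}, $G/Z$ and $\Omega_1(Z)$ are finite. So $Z$ contains a quasicyclic subgroup, and elementary abelian subgroups of $G$ have bounded order. Let $E$ be a maximal normal elementary abelian subgroup, and put $F=A(EZ,E)$. Each subgroup $L$ with $EZ\le L\le F$ is normal in $G$, and Lemma \ref{der} gives
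\begin{equation}\label{sat}
\Der(G/L,E)\cong C_F(L)/Z.
\end{equation}

By maximality, $\Omega_1(Z(F))=E$. As $Z(F)$ contains a quasicyclic subgroup,
$$|Z(F):Z|\le|Z(F):Z(F)^p|<|E|.$$
Let $L/EZ$ be a complement to $Z(F)/EZ$ in $F/EZ$. Then $C_F(L)=Z(F)$, so $\chi(G/L,E)<0$ by \eqref{sat}. By Lemma \ref{schreier}, $G/L$ acts faithfully on $E$. Hence $L=F$ and $Z(F)=EZ$.

Put $Q=G/F$. Now \eqref{sat} gives $H^1(Q,E)=0$, so $E$ is a free $\F Q$-module, of rank $r=\dim\Omega_1(Z)$. In particular $H^2(Q,E)=0$. By the inflation--restriction sequence,
\begin{equation}\label{ext}
\text{each $Q$-homomorphism $F/Z\to E$ extends to a derivation $G/Z\to E$.}
\end{equation}

\medskip
\noindent{\bf Case 1.} $|Q|\ge3$. The sum $\nu$ of the elements of $Q$ spans the last non-zero power of the radical of $\F Q$, and the radical has dimension at least $2$. So $\nu=ab$ with $a,b$ in the radical. Let $a$, $b$ and $\nu$ act by left multiplication on one free summand of $E$, and as zero on the others.

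The $Q$-endomorphism $b$ vanishes on $E\cap Z$. As $E$ is injective, $b$ extends from $EZ/Z$ to $F/Z$, and then by \eqref{ext} to a derivation $\delta_1:G\to E$. The derivation $\delta=a\circ\delta_1$ restricts to $\nu$ on $E$, and $\delta\circ\delta=0$ because $\nu a=0$. Thus $g\mapsto g\delta(g)$ is an automorphism of order $p$, whose fixed points in $E$ have codimension $1$. The fixed points of a non-trivial element of $Q$ have codimension at least $(1-1/p)|Q|\ge2$. So this automorphism is non-inner, a contradiction.

\medskip
\noindent{\bf Case 2.} $|Q|\le2$. We claim that $F=EZ$. If $r=1$, then $Z$ is quasicyclic. So each coset of $Z$ in $F$ contains an element of order dividing $p$, which lies in $E$ by maximality. If $r\ge2$, then \eqref{ext} and \eqref{sat} show that every homomorphism $F/EZ\to\Omega_1(Z)$ is given by commutation with an element of $F$. Hence $|F:EZ|^r\le|F:Z(F)|=|F:EZ|$, and the claim follows again.

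As $G$ is non-abelian, $|Q|=2=p$. Write $G=EZ\gen g$. Then $[E,g]=C_E(g)=\Omega_1(Z)$ and $g^2\in C_{EZ}(g)=Z$, so $G/Z$ is elementary abelian. If $r\ge2$, the elementary abelian group $\Hom(G/Z,\Omega_1(Z))$ is larger than $\Inn(G)$, which is impossible. If $r=1$, then $Z$ is quasicyclic and we may take $g^2=1$. Now $G$ is the central product of $E\gen g\cong D_8$ and $Z$. Inverting $Z$ and fixing $E\gen g$ gives a non-inner involution, the final contradiction.
\end{proof}

This proves the Main Theorem. We close with the examples mentioned in the introduction.

\begin{rmk}\label{sharp}
(i) Let $G$ be non-abelian of order $p^3$, with $p$ odd. Then $c<p$, and a Sylow $p$-subgroup of $\Out(G)$ has order $p=p^{d-1}$.

(ii) Let $G$ be the unitriangular group of degree $d+1$ over $\F$, with $d\ge4$ and $p\ge5$, so that $c=d$ and $n=d(d+1)/2$. By the description of $\Aut(G)$ in \cite{gibbs}, a Sylow $p$-subgroup of $\Out(G)$ has order $p^d$: the central automorphisms contribute $p^{d-2}$ and the extremal ones $p^2$. So the coefficient of $d$ cannot be increased in (1), or in the second bound of (2).

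(iii) If $G$ is infinite of finite exponent, then $|G|=d$ and $|\Aut(G)|\le2^d$. So the cardinality in (3) is best possible.

(iv) The locally dihedral group $C_{2^\infty}\rtimes C_2$ is a hypercentral $2$-group. An automorphism of finite order acts on $C_{2^\infty}$ as $\pm1$, and every such automorphism is inner. So (3) fails for hypercentral groups.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{abd07} A. Abdollahi, Finite $p$-groups of class 2 have noninner automorphisms of order $p$, \emph{J. Algebra} 312 (2007), 876--879.

\bibitem{abd10} A. Abdollahi, Powerful $p$-groups have non-inner automorphisms of order $p$ and some cohomology, \emph{J. Algebra} 323 (2010), 779--789.

\bibitem{aggrw} A. Abdollahi, S. M. Ghoraishi, Y. Guerboussa, M. Reguiat and B. Wilkens, Noninner automorphisms of order $p$ for finite $p$-groups of coclass 2, \emph{J. Group Theory} 17 (2014), 267--272.

\bibitem{agw} A. Abdollahi, S. M. Ghoraishi and B. Wilkens, Finite $p$-groups of class 3 have noninner automorphisms of order $p$, \emph{Beitr. Algebra Geom.} 54 (2013), 363--381.

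\bibitem{baer} R. Baer, Groups with abelian central quotient group, \emph{Trans. Amer. Math. Soc.} 44 (1938), 357--386.

\bibitem{bw} J. Buckley and J. Wiegold, On the number of outer automorphisms of an infinite nilpotent $p$-group, \emph{Arch. Math.} 31 (1978), 321--328; II, \emph{ibid.} 36 (1981), 1--5.

\bibitem{ds} M. Deaconescu and G. Silberberg, Noninner automorphisms of order $p$ of finite $p$-groups, \emph{J. Algebra} 250 (2002), 283--287.

\bibitem{en} J. A. Eagon and D. G. Northcott, Ideals defined by matrices and a certain complex associated with them, \emph{Proc. Roy. Soc. London Ser. A} 269 (1962), 188--204.

\bibitem{gaschutz} W. Gasch\"utz, Nichtabelsche $p$-Gruppen besitzen \"aussere $p$-Automorphismen, \emph{J. Algebra} 4 (1966), 1--2.

\bibitem{gibbs} J. A. Gibbs, Automorphisms of certain unipotent groups, \emph{J. Algebra} 14 (1970), 203--228.

\bibitem{kourovka} E. I. Khukhro and V. D. Mazurov (eds.), \emph{Unsolved problems in group theory. The Kourovka Notebook}, arXiv:1401.0300.

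\bibitem{kizmaz} M. Y. K{\i}zmaz, Berkovich's conjecture on noninner automorphisms of order $p$, arXiv:2611.29482.

\bibitem{komma} P. Komma, Non-inner automorphisms of order $p$ in finite $p$-groups of coclass 4 and coclass 5, arXiv:2109.00335.

\bibitem{kunz} E. Kunz, Characterizations of regular local rings of characteristic $p$, \emph{Amer. J. Math.} 91 (1969), 772--784.

\bibitem{liebeck} H. Liebeck, Outer automorphisms in nilpotent $p$-groups of class 2, \emph{J. London Math. Soc.} 40 (1965), 268--275.

\bibitem{mak} H. Mak, Finite groups have no nontrivial periodic automorphism towers, arXiv:2612.41408.

\bibitem{ms} F. Menegazzo and S. E. Stonehewer, On the automorphism group of a nilpotent $p$-group, \emph{J. London Math. Soc.} (2) 31 (1985), 272--276.

\bibitem{rly} M. Ruscitti, L. Legarreta and M. K. Yadav, Non-inner automorphisms of order $p$ in finite $p$-groups of coclass 3, \emph{Monatsh. Math.} 183 (2017), 679--697.

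\bibitem{schmid} P. Schmid, A cohomological property of regular $p$-groups, \emph{Math. Z.} 175 (1980), 1--3.

\bibitem{shabani} M. Shabani-Attar, Existence of noninner automorphisms of order $p$ in some finite $p$-groups, \emph{Bull. Aust. Math. Soc.} 87 (2013), 272--277.

\bibitem{zal} A. E. Zalesski\u{\i}, A nilpotent $p$-group possesses an outer automorphism, \emph{Dokl. Akad. Nauk SSSR} 196 (1971), 751--754.

\end{thebibliography}

\end{document}
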